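\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Manin's conjecture in degree two]{On Manin's conjecture for the del Pezzo
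surface of degree two and type $\mathbf{D}_6+\mathbf{A}_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Manin conjecture, with the constant predicted by Peyre, for the
singular del Pezzo surface of degree two $x_0^2=x_1x_2(x_2^2+x_1x_3)$ over $\Q$.
The proof uses square-root cancellation, on average, in quadratic Weyl sums
whose frequencies are roots of quadratic congruences.
\end{abstract}

\maketitle

\section{Introduction}

A del Pezzo surface $S$ of degree two over $\Q$, with at worst rational double
points, is given in $\PP(2,1,1,1)$ by an equation $x_0^2=\Phi(x_1,x_2,x_3)$,
where $\Phi$ is a quartic form. Each $x\in S(\Q)$ has integer coordinates with
$\gcd(x_1,x_2,x_3)=1$, and
\[
H(x)=\max\{|x_1|,|x_2|,|x_3|\}
\]
is an anticanonical height. Let $S^\circ$ be the complement of the lines on
$S$, and put
\[
N(B)=\#\{x\in S^\circ(\Q):H(x)\le B\}.
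\]
The conjecture of Manin \cite{FMT} predicts that
\begin{equation}\label{manin}
N(B)=c_{S,H}B(\log B)^{\operatorname{rk}\Pic(\tS)-1}(1+o(1))
\end{equation}
as $B\to\infty$, where $\tS$ is the minimal desingularisation of $S$. A value
for $c_{S,H}$ has been proposed by Peyre \cite{Peyre}.

The problem becomes harder as the degree decreases. In degree three it has been
solved for a number of singular surfaces. The first non-toric case was the
surface of type $\mathbf{E}_6$, due to de la Bret\`eche, Browning and Derenthal
\cite{BBD}. This was followed by surfaces of type $\mathbf{D}_5$ \cite{BrD},
$2\mathbf{A}_2+\mathbf{A}_1$ \cite{LB1}, $\mathbf{D}_4$ \cite{LB2} and
$\mathbf{A}_5+\mathbf{A}_1$ \cite{BaD}, and a recent preprint of Zhao
\cite{Zhao} treats Cayley's cubic. In degree two the only case of
\eqref{manin} in the literature, to our knowledge, is the theorem of Baier and
Browning \cite{BB} on the surface of type $\mathbf{E}_7$. In degree one Colpo,
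Derenthal and Hwang \cite{CDH} have obtained an asymptotic formula for a surface
of Cartier index two, but no surface with only rational double points has been
handled.

In this paper we treat the surface
\begin{equation}\label{surface}
S:\quad x_0^2=\Phi(x_1,x_2,x_3):=x_1x_2(x_2^2+x_1x_3).
\end{equation}
It has a singularity of type $\mathbf{D}_6$ at $[0,0,0,1]$ and one of type
$\mathbf{A}_1$ at $[0,1,0,0]$. Its lines are $x_0=x_1=0$ and $x_0=x_2=0$.
The surface is neither toric nor an equivariant compactification of
$\mathbb{G}_a^2$ (see \cite{Der,DL}), so the general theorems for such
varieties do not apply to it.

\begin{thm}\label{main}
Let $\ve>0$. For the surface \eqref{surface} and any $B\ge3$ we have
\[
N(B)=cB(\log B)^7+O_\ve\big(B(\log B)^{6+\ve}\big),
\]
where
\[
c=\frac{\omega_\infty}{1382400}
\prod_p\Big(1-\frac1p\Big)^8\Big(1+\frac8p+\frac1{p^2}\Big)
\]
and
\begin{equation}\label{ominf}
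\omega_\infty=\iiint_{\{0<x_1\le1,\ |x_2|,|x_3|\le1,\ \Phi>0\}}
\frac{\dd x_1\dd x_2\dd x_3}{\sqrt{\Phi(x_1,x_2,x_3)}}.
\end{equation}
\end{thm}

We check in \S\ref{s:conf} that this agrees with the predictions of Manin and
Peyre. The proof begins with a passage to the universal torsor. The type
$\mathbf{D}_6+\mathbf{A}_1$ is one of those whose Cox ring was computed by
Derenthal \cite{Der}, and in our notation the torsor equation is
\begin{equation}\label{torsor}
\xi_6v^2=\xi_1\xi_2^2\xi_3^3u^4r+\xi_5w^2t.
\end{equation}
There is an eleventh variable $\xi_4$, which does not occur in the equation.
On setting $w=1$ one recovers, up to signs, the equation studied by Baier and
Derenthal \cite{BaD}. There it suffices to count $v$ in a residue class with an
error $O(1)$. For \eqref{torsor} this is no longer enough.

To see the difficulty, suppose that every $\xi_i$ is $1$. Then $w$, $r$ and $t$
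typically have sizes $B^{1/2}$, $B/u^2$ and $u^2$. If we fix $u,w,r$ and read
\eqref{torsor} as a congruence for $v$ modulo $w^2$, the errors add up to about
$B^{3/2}/u$. If we fix $u,t$ and count $(v,w)$ in lattices of determinant
$u^4$, they add up to at least $u^3$. Both totals exceed $B$ when
$B^{1/3}<u<B^{1/2}$, and together they give only the exponent $9/8$.

We close this gap by observing that the first congruence amounts to
$v\equiv\rho u^2$, where $\rho^2\equiv r\bmod w^2$. The root $\rho$ does not
depend on $u$, so the sum of the errors over $u$ is governed by quadratic Weyl
sums. Square-root cancellation would reduce the first total to $(B/u)^{3/2}$,
which is at most $B$ precisely when $u\ge B^{1/3}$. Now a Weyl sum can be large
only if its frequency has a good rational approximation. Such an approximation
produces a new solution of an equation of the shape \eqref{torsor}, and the new
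solution lies in a range where the lattice method gives an efficient upper
bound. In the other direction, a badly shaped lattice produces a small solution
of a similar equation, and these are counted by means of Weyl sums. Thus each
method controls the exceptional cases of the other. When the $\xi_i$ are
restored, the two ranges overlap by a power of $\xi_1^2\xi_2\xi_4^3\xi_5$.

Several ingredients come from earlier work. As in \cite{BBD}, we eliminate a
linear variable by a congruence, write the error in terms of the sawtooth
function, and average it using Vaaler's approximation. The order of summation
depends on the sizes of the variables, as in \cite{BrD}. The covering of
quadratic congruences by lattices is familiar from the work of Heath-Brown
\cite{HB1}, and our treatment of the Jacobi symbols in the main term is a
variant of those in \cite[\S5]{HB2} and \cite[\S2]{BaD}.

The paper is arranged as follows. The lattice estimate is proved in
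\S\ref{s:cong}, the estimates for Weyl sums in \S\ref{s:exp}, and a mean value
estimate for products of local densities in \S\ref{s:mean}. In \S\ref{s:tors}
we pass to the universal torsor. We dispose of the degenerate ranges of the
variables in \S\ref{s:exc}, obtain an asymptotic formula in the remaining
ranges in \S\ref{s:sum}, and finish the proof in \S\ref{s:end}.

Throughout we put $L=\log B$ and $e(x)=e^{2\pi ix}$. We write $x\sim X$ for
$X\le x<2X$, $\|x\|$ for the distance from $x$ to $\Z$, and $x_+=\max\{x,0\}$.
As usual, $\tau(n)$ and $\omega(n)$ count the divisors and the prime divisors
of $n$. The letter $C$ denotes an absolute constant, not always the same one.
All parameters in \S\S\ref{s:cong}--\ref{s:mean} are assumed to be at most
$B^{C}$.

\section{Conformity with the Manin conjecture}\label{s:conf}

The three components of the curve $\Phi=0$ are defined over $\Q$, and hence so
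are the seven exceptional curves of $\tS\to S$. Together with the anticanonical
class these span the geometric Picard group over $\Q$. Thus $\tS$ is split,
$\Pic(\tS)$ has rank $8$, and Peyre's constant is
\[
c_{S,H}=\alpha(\tS)\,\omega_\infty\prod_p\Big(1-\frac1p\Big)^8\omega_p.
\]
Here $\alpha(\tS)$ is the nef cone volume. In the coordinates $z_0=x_0/x_3^2$,
$z_1=x_1/x_3$, $z_2=x_2/x_3$, the density at a place $\mathfrak v$ is
\begin{equation}\label{local}
\omega_{\mathfrak v}=\int_{S(\Q_{\mathfrak v})}
\frac{\dd z_1\dd z_2}
{|2z_0|_{\mathfrak v}\max\{|z_1|_{\mathfrak v},|z_2|_{\mathfrak v},1\}}.
\end{equation}

\begin{lem}
The constant $c$ in Theorem~\ref{main} is equal to $c_{S,H}$.
\end{lem}

\begin{proof}
By a theorem of Derenthal, Joyce and Teitler \cite[Theorems 1.1 and 1.3]{DJT},
$\alpha(\tS)$ is the nef cone volume $1/30$ of a smooth split del Pezzo surface
of degree two, divided by the order of the Weyl group of the singularities.
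This order is $2^5\cdot6!\cdot2$, whence $\alpha(\tS)=1/1382400$. The
substitution $(x_1,x_2,x_3)=x_3(z_1,z_2,1)$ turns \eqref{ominf} into
\eqref{local}, since there are two choices for the sign of $z_0$. Finally, we
shall see in Lemma~\ref{l:dens} that $\omega_p=1+8/p+1/p^2$.
\end{proof}

Integrating first over $x_3$, one finds that
\begin{equation}\label{realtail}
\int_{\{|x_i|\sim X_i,\ \Phi>0\}}\frac{\dd x_1\dd x_2\dd x_3}{\sqrt\Phi}
\ll\frac{(X_1X_2)^{1/2}X_3}{\max\{X_2^2,X_1X_3\}^{1/2}}
\le(X_1X_2)^{1/6}X_3^{2/3}.
\end{equation}
In particular \eqref{ominf} converges.

\section{Quadratic congruences}\label{s:cong}

Put $\varpi(n)=\prod_{p\mid n}2(1-p^{-1/2})^{-1}$, so that
$\sum_{n\le x}\varpi(n)\ll x\log2x$. The following upper bound will be used
both for points on the torsor and for rational approximations to the
frequencies of Weyl sums.

\begin{lem}\label{l:slope}
Let $P,Q,K\in\N$ with $\gcd(P,Q)=1$, and let $W,R,T>0$. For $t\in\Z$ let $n(t)$
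be the number of $\varrho\bmod K$ with $P\varrho^2\equiv Qt\bmod K$, and let
$M(t)$ be the number of $(m,w,r)\in\Z^3$ such that
\[
Pm^2=Kr+Qw^2t,\qquad w\sim W,\qquad |r|\le2R,\qquad \gcd(w,Pm)=1.
\]
Then
\begin{equation}\label{slope1}
M(t)\ll n(t)\Big(1+\frac{WR}{(P\max\{KR,QW^2|t|\})^{1/2}}\Big)
\end{equation}
and
\begin{equation}\label{slope2}
\sum_{0<|t|\le T}M(t)\ll\varpi(K)\gcd(Q,K)^{1/2}
\Big(\frac{T}{\gcd(P,K)}+\frac{WRT}{(P\max\{KR,QW^2T\})^{1/2}}\Big).
\end{equation}
\end{lem}

\begin{proof}
The conditions imply that $\gcd(w,K)=1$, so that $m\equiv\varrho w\bmod K$ for
one of the $n(t)$ roots $\varrho$. Two solutions with the same $\varrho$
satisfy $K\mid m_1w_2-m_2w_1$. The corresponding reduced fractions $m/w$ are
therefore at least $K/(4W^2)$ apart. With $\delta=KR/(PW^2)$, they lie in the
set of $y$ with $|y^2-Qt/P|\le2\delta$. This set consists of at most two
intervals of length $O(\delta\max\{\delta,Q|t|/P\}^{-1/2})$, and \eqref{slope1}
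follows.

For \eqref{slope2}, note that $\gcd(P,K)$ divides $t$ whenever $M(t)\neq0$.
Dividing $P$, $K$, $t$ and $T$ by it leaves the expression in brackets
unchanged, so we may assume that $\gcd(P,K)=1$. Then
$n(t)\ll2^{\omega(K)}\gcd(Qt,K)^{1/2}$, and hence
\[
\sum_{0<|t|\le T'}n(t)\ll2^{\omega(K)}\gcd(Q,K)^{1/2}
\sum_{d\mid K}d^{1/2}\frac{T'}{d}\le\varpi(K)\gcd(Q,K)^{1/2}T'
\]
for any $T'>0$. It remains to sum \eqref{slope1} over dyadic ranges of $|t|$.
\end{proof}

\section{Exponential sums}\label{s:exp}

In this section we fix $P,Q,K\in\N$, together with $U,W,R\ge1$ and $T>0$, and
study the equation
\begin{equation}\label{core}
Pv^2=Ku^4r+Qw^2t,\qquad u\sim U,\quad w\sim W,\quad|r|\sim R,\quad|t|\le T.
\end{equation}
Put
\begin{equation}\label{XD}
X=\max\{KU^4R,QW^2T\},\qquad\Delta=(PX)^{1/2}/T.
\end{equation}
A solution with $r<0$ can exist only if $KU^4R\le4QW^2T$, and we admit negative
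values of $r$ only in this case. Let $\cF$ be the set of triples $(w,r,\rho)$
with $w\sim W$, $|r|\sim R$ and $0\le\rho<Qw^2$, such that
\[
\gcd(PKr,Qw)=1,\qquad P\rho^2\equiv Kr\bmod Qw^2.
\]
Let $\cF^*$ be the subset on which $PKr$ is not a square. There are
$O(2^{\omega(Qw)})$ roots $\rho$ for each $w$ and $r$, whence
\begin{equation}\label{sizeF}
\#\cF\ll\tau(Q)LWR,\qquad\#(\cF\smallsetminus\cF^*)\ll\tau(Q)LWR^{1/2}.
\end{equation}
To each element of $\cF$ we attach the real numbers
\[
\beta=(Kr/P)_+^{1/2},\qquad\theta=\frac{\rho-\beta}{Qw^2}.
\]
The purpose of the shift by $\beta$ is the estimate
\begin{equation}\label{window}
\Big(\frac{Ku^4r+Qw^2t}{P}\Big)_+^{1/2}=\beta u^2+O\Big(\frac{Qw^2}{\Delta}\Big),
\end{equation}
valid for real $u\sim U$ and $|t|\le T$. Indeed, with $Y=Qw^2T/P$, the error is
at most $\min\{Y^{1/2},Y/(\beta u^2)\}$ when $r>0$. When $r<0$ it is at most
$Y^{1/2}$, and then $X\ll QW^2T$.

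For $\gamma\in\R$ let $\Omega(\gamma)$ be the least
$\Omega\in\{U,2U,4U,\dots\}$ such that $\|b\gamma\|>1/\Omega$ for all integers
$1\le b\le4U^2/\Omega$. Clearly $\Omega(\gamma)\le8U^2$.

\begin{lem}\label{l:weyl}
Let $\gamma\in\R$ and $j\in\N$, and let $I\subset(0,2Uj^{-1/2}]$ be an
interval. Then
\[
\sum_{u\in I}e(\gamma ju^2)\ll(L\,\Omega(\gamma))^{1/2}.
\]
\end{lem}

\begin{proof}
Write $\Omega=\Omega(\gamma)$ and $n=2Uj^{-1/2}$. By Dirichlet's theorem there
is a reduced fraction $a/b$ with $b\le\Omega$ and $|bj\gamma-a|\le1/\Omega$.
The definition of $\Omega$ forces $bj>4U^2/\Omega$, that is, $b>n^2/\Omega$.
Weyl's inequality \cite[Chapter 3]{Mont} bounds the sum by
$O(nb^{-1/2}+((n+b)\log2b)^{1/2})$, and the lemma follows.
\end{proof}

We next show that $\Omega(h\theta)$ is usually not much larger than $U$. Put
\[
\cS_H(\theta)=\frac1H\sum_{1\le h\le H}(L\,\Omega(h\theta))^{1/2}.
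\]

\begin{lem}\label{l:av}
Let $J\ge1$, let $1\le H\le\min\{J\Delta,U\}$ and let $i\in\{0,1\}$. Then
\[
\sum_{\cF^*}2^{i\omega(w)}\cS_H(\theta)\ll\varpi(K)\tau(Q)^CJ^2L^{6i}
\Big(L^3WRU^{1/2}+\frac{\Delta^2T}{\gcd(P,K)U^{1/2}}\Big).
\]
\end{lem}

\begin{proof}
We may assume that $\gcd(PK,Q)=1$. Let $\Omega\in\{U,2U,\dots\}$ and put
$\delta=1/\Omega$. If $\Omega(h\theta)>\Omega$ for some $h\le H$, then $h$
divides a positive integer $k\le4\delta HU^2$ with $\|k\theta\|\le\delta$. Let
us fix such a $k$ and count the elements of $\cF^*$ for which
$\|k\theta\|\le\delta$.

For each of them there is an integer $m\equiv k\rho\bmod Qw^2$ with
$|m-k\beta|\le\delta Qw^2$. On squaring the congruence we obtain
\begin{equation}\label{reflect}
Pm^2=Kk^2r+Qw^2t'
\end{equation}
for an integer $t'$, which is non-zero because $PKr$ is not a square. We claim
that $|t'|\le T'$, for a number $T'$ depending only on $k$, the sign of $r$ and
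the fixed parameters, which satisfies
\begin{equation}\label{Tprime}
T'\ll\delta^2J^2\Delta^2T,\qquad
\frac{T'}{(P\max\{Kk^2R,QW^2T'\})^{1/2}}\ll\delta J.
\end{equation}
If $r>0$ then $Pm^2-Kk^2r=P(m-k\beta)(m+k\beta)$, so we may take
\[
T'\asymp\max\{\delta^2PQW^2,\ \delta k(PKR)^{1/2}\}.
\]
The second bound in \eqref{Tprime} is then clear. The first holds because
$PQW^2\le\Delta^2T$ and $k(PKR)^{1/2}\le4\delta H(PX)^{1/2}\le4\delta
J\Delta^2T$. If $r<0$ then $\beta=0$ and $KU^4R\ll QW^2T$, whence
\[
t'\ll\delta^2PQW^2+\frac{k^2KR}{QW^2}\ll\delta^2(\Delta^2+H^2)T.
\]
Here we take $T'\asymp\delta^2J^2\Delta^2T$, and the second bound in
\eqref{Tprime} follows from $\Delta^2T\ll PQW^2$.

Let $g=\gcd(m,w)$. Then $g\mid k$, since $\rho$ is coprime to $w$. The triple
$(m,w,r)$ determines $\rho$ modulo those prime powers in $Qw^2$ which are
coprime to $k$. Every other prime factor of $Qw^2$ divides $Qg$, so there are
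$O(\tau(Q)\varpi(g))$ choices for $\rho$. We divide \eqref{reflect} by $g^2$
and apply \eqref{slope2}, with $K(k/g)^2$ and $W/g$ in place of $K$ and $W$. In
view of \eqref{Tprime}, the number of elements of $\cF^*$ with
$\|k\theta\|\le\delta$ is
\[
\ll\varpi(K)\tau(Q)J^2\gcd(Q,k)\,(\varpi*\varpi)(k)
\Big(\delta WR+\frac{\delta^2\Delta^2T}{\gcd(P,K)}\Big).
\]

Each $k$ arises from at most $\tau(k)$ values of $h$. The multiplicative
function $f=\tau\cdot(\varpi*\varpi)$ satisfies $f(p)=8+O(p^{-1/2})$ and
$f(dk)\le\tau(d)^Cf(k)$, whence $\sum_{k\le x}f(k)\gcd(Q,k)\ll\tau(Q)^CxL^7$.
It follows that the number $E(\Omega)$ of $(w,r,\rho,h)\in\cF^*\times[1,H]$
with $\Omega(h\theta)>\Omega$ satisfies
\begin{equation}\label{tail}
E(\Omega)\ll\varpi(K)\tau(Q)^CJ^2L^7HU^2
\Big(\frac{WR}{\Omega^2}+\frac{\Delta^2T}{\gcd(P,K)\Omega^3}\Big).
\end{equation}

Choose $\Omega_0\in\{U,2U,\dots\}$ with $\Omega_0\asymp L^3U$. For $y\ge1$ we
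have
\[
y\Omega^{1/2}\le y^2\Omega_0^{1/2}
+\Omega_0^{-1/2}\Omega\,\mathbf 1_{\Omega>\Omega_0}.
\]
The sum in the lemma is therefore
\[
\ll(L\Omega_0)^{1/2}\sum_{\cF}4^{i\omega(w)}
+\frac{L^{1/2}}{H\Omega_0^{1/2}}\sum_{j\ge0}2^j\Omega_0E(2^j\Omega_0).
\]
The first sum is $O(\tau(Q)L^{1+6i}WR)$, and the second is estimated by
\eqref{tail}. This gives the stated bound.
\end{proof}

We can now give two upper bounds for the number of solutions of \eqref{core}.

\begin{pro}\label{p:upper}
Let $\cN$ be the number of integer solutions of \eqref{core} with $v\ge0$,
$t\neq0$ and $\gcd(Pv,Qw)=1$. Then
\begin{equation}\label{up1}
\cN\ll\frac{U}{\Delta}\#\cF+\varpi(K)\tau(Q)^C
\big(L^3WRU^{1/2}+\Delta^2T+LWR^{1/2}U\big)
\end{equation}
and
\begin{equation}\label{up2}
\cN\ll\varpi(K)L\Big(\frac{WRU}{\Delta}+UT\Big).
\end{equation}
\end{pro}

\begin{proof}
Every solution has $\gcd(Kur,Qw)=1$. Thus \eqref{up2} follows on applying
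\eqref{slope2} with $Ku^4$ in place of $K$ and summing over $u$.

Furthermore, $v\equiv\rho u^2\bmod Qw^2$ for some $(w,r,\rho)\in\cF$. By
\eqref{window} there are $O(1+1/\Delta)$ choices of $v$ for each $u$, and there
are none unless $\|\theta u^2\|\ll1/\Delta$. The first of these facts proves
\eqref{up1} when $\Delta\le1$. By \eqref{sizeF}, it also deals with
$\cF\smallsetminus\cF^*$. In the remaining case we put
$H=\min\{\Delta,U^{1/2}\}$. On majorising by translates of the Fej\'er kernel
and using Lemma~\ref{l:weyl}, we find that the number of $u\sim U$ with
$\|\theta u^2\|\ll1/H$ is $O(U/H+\cS_H(\theta))$. Now \eqref{up1} follows from
\eqref{sizeF} and Lemma~\ref{l:av}, with $J=1$ and $i=0$.
\end{proof}

\section{Mean values of local densities}\label{s:mean}

Let $n\in\{8,9\}$ and let $I,I'$ be disjoint non-empty subsets of
$\{1,\dots,n\}$. For $\y\in\Z^n$ put
\[
\mathfrak m(\y)=\prod_{i\in I}y_i,\qquad\mathfrak a(\y)=\pm\prod_{i\in I'}y_i,
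\]
with a fixed choice of sign. For square-free $d$, let $\chi_d(\y)$ be the
Jacobi symbol $(\mathfrak a(\y)/d)$ if $d$ is odd and divides
$\mathfrak m(\y)$, and let it be $0$ otherwise. For $\y\in\N^n$ we set
\[
\vartheta(\y)=\prod_p(1+\chi_p(\y))\ge0.
\]
Let $Y_1,\dots,Y_n\ge1$, and write $\mathcal Y=\prod_i[Y_i,2Y_i)$ and
$|\mathcal Y|=\prod_iY_i$. By a sub-box of $\mathcal Y$ we mean a product of
intervals contained in it.

\begin{lem}\label{l:char}
Let $Y=\max_{i\in I'}Y_i$ and $q\in\N$. Let $\mathcal Y'$ be the set of integer
points which lie in a given sub-box of $\mathcal Y$ and in a given residue
class modulo $q$. Then
\[
\sum_{\substack{d>1\\ \gcd(d,q)=1}}\mu^2(d)
\Big|\sum_{\y\in\mathcal Y'}\chi_d(\y)\Big|\ll L^CY^{-1/4}|\mathcal Y|.
\]
In particular $\sum_{\y\in\mathcal Y}\vartheta(\y)\ll(1+L^CY^{-1/4})|\mathcal Y|$.
\end{lem}

\begin{proof}
Let $y$ be a coordinate with index in $I'$ and of size $Y$. The other
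coordinates can be chosen in $O(\tau(d)^n|\mathcal Y|/(dY))$ ways so that
$d\mid\mathfrak m(\y)$. Write $s_d=\sum_y(y/d)$, where $y$ runs over its
arithmetic progression. It suffices to show that
\[
\sum_d\mu^2(d)\tau(d)^n\frac{|s_d|}{d}\ll L^CY^{3/4},
\]
the sum being over $1<d\le B^C$ coprime to $2q$. For $d\le Y^{3/2}$ this
follows from the P\'olya--Vinogradov inequality $s_d\ll d^{1/2}L$. For
$D\ge Y^{3/2}$ we expand the square and apply the same inequality to the sum
over $d$. There are $O(YL)$ pairs $y,y'$ whose product is a square, so that
\[
\sum_{\substack{d\sim D\\ d\text{ odd}}}|s_d|^2\ll(DY+Y^3)L\ll DY^{3/2}L.
\]
Cauchy's inequality now deals with each range $d\sim D$.
\end{proof}

\begin{lem}\label{l:mean}
For each prime $p$ let $F_p:\Z^n\to\R_{\ge0}$ be periodic modulo $p^3$, with
mean value $\sigma_p$. Suppose that
\begin{equation}\label{hyp}
F_p(\y)=1+\chi_p(\y)+O\big(p^{\min\{s,2\}-2}\big),
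\end{equation}
where $s$ is the number of coordinates of $\y$ divisible by $p$. Let
$1\le G\le\min_iY_i$, and let $\cD\subset\mathcal Y$ be defined by $O(1)$
polynomial inequalities of degree $O(1)$. Then there is an absolute constant
$\kappa>0$ such that
\[
\sum_{\y\in\cD}\prod_pF_p(\y)=\vol(\cD)\prod_p\sigma_p
+O\big(L^CG^{-\kappa}|\mathcal Y|\big).
\]
\end{lem}

\begin{proof}
Suppose first that $\cD$ is a sub-box. Put $g_p=F_p-1-\chi_p$ and
$g_k=\prod_{p\mid k}g_p$. Since $\chi_p$ has mean zero, $g_p$ has mean
$\sigma_p-1$, and this is $O(p^{-2})$ by \eqref{hyp}. We have
\[
\prod_pF_p(\y)=\sum_{k,d}\mu^2(kd)g_k(\y)\chi_d(\y).
\]
Let $\delta=1/n^2$ and $k_0\ge1$. The terms with $k>k_0$ contribute at most
\[
k_0^{-\delta}\tau(\mathfrak m(\y))\prod_p(1+p^\delta|g_p(\y)|)
\ll k_0^{-\delta}\prod_i\tau(y_i)^C\sum_{i<j}\gcd(y_i,y_j)^{1/2},
\]
and the sum of this over $\mathcal Y$ is $O(k_0^{-\delta}L^C|\mathcal Y|)$. For
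$k\le k_0$ we split $\y$ into classes modulo $k^3$, on each of which $g_k$ is
constant and $O(k)$. By Lemma~\ref{l:char} the terms with $d>1$ contribute
$O(k_0^CL^CG^{-1/4}|\mathcal Y|)$. Those with $d=1$ contribute
\[
\vol(\cD)\sum_{k\le k_0}\mu^2(k)\prod_{p\mid k}(\sigma_p-1)
+O(k_0^CG^{-1}|\mathcal Y|),
\]
in which the sum is $\prod_p\sigma_p+O(k_0^{-1/2})$. The result for sub-boxes
follows on taking $k_0$ to be a small power of $G$.

In general we cut $\mathcal Y$ into $M^n$ congruent sub-boxes. A real algebraic
hypersurface of bounded degree meets $O(M^{n-1})$ of them, because in the unit
cube the points within distance $O(1/M)$ of such a hypersurface form a set of
volume $O(1/M)$ \cite{Wong}. All but $O(M^{n-1})$ of the sub-boxes therefore
lie wholly inside or wholly outside $\cD$. Since $F_p\ge0$, the lemma follows,
with a smaller $\kappa$, on taking $M$ to be about a small power of $G$.
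\end{proof}

\section{Proof of Theorem \ref{main}: the universal torsor}\label{s:tors}

Write $\bxi=(\xi_1,\dots,\xi_6)$ and define
\begin{gather*}
M_1=\xi_1^3\xi_2^2\xi_3\xi_4^4\xi_5^3\xi_6^2,\qquad
M_2=\xi_1^2\xi_2^2\xi_3^2\xi_4^2\xi_5\xi_6,\qquad
\nu=\xi_1\xi_2^2\xi_3^3,\\
\Pi=\xi_1\xi_2\xi_3\xi_4\xi_5\xi_6,\qquad Z=\xi_1^2\xi_2\xi_4^3\xi_5.
\end{gather*}
The hypersurface \eqref{torsor} maps to $S$ by
\begin{equation}\label{map}
x_0=\xi_1^4\xi_2^3\xi_3^2\xi_4^5\xi_5^3\xi_6^3\,uwrv,\qquad
x_1=M_1w^2,\qquad x_2=M_2u^2r,\qquad x_3=rt.
\end{equation}
Consider the graph on the eleven variables that consists of the three paths
\[
(\xi_4,\xi_1,\xi_2,\xi_3,u,r),\qquad(\xi_4,\xi_5,w,t),\qquad(\xi_4,\xi_6,v),
\]
together with the triangle on $r,t,v$. We call a solution of \eqref{torsor} in
$\Z$ or $\Z_p$ \emph{admissible} if any two variables that are not adjacent in
this graph are coprime. Let $\cT(B)$ be the set of admissible integer solutions
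such that
\[
\xi_1,\dots,\xi_6,u,w,v\ge1,\qquad rt\neq0,\qquad|x_1|,|x_2|,|x_3|\le B.
\]

\begin{lem}\label{l:bij}
We have $N(B)=2\#\cT(B)+O(B)$.
\end{lem}

\begin{proof}
A point of $S^\circ(\Q)$ has unique integer coordinates with $x_1>0$ and
$\gcd(x_1,x_2,x_3)=1$. If $x_3=0$ then $x_1$ and $x_2$ are squares, and if
$x_0=0$ then $x_1$ and $-x_3$ are squares. Such points contribute $O(B)$.

For any other point put $x_4=x_2^2+x_1x_3$, and let $n_i$ be the valuation of
$x_i$ at a prime $p$. Then $\min\{n_1,n_2,n_3\}=0$, the least of $2n_2$,
$n_1+n_3$, $n_4$ is attained at least twice, and $n_1+n_2+n_4$ is even. Under
\eqref{map} we have $x_4=\xi_1^3\xi_2^2\xi_3\xi_4^4\xi_5^2\xi_6^3\,rv^2$, so
that the exponents of the variables in $x_1,\dots,x_4$ are as follows.
\[
\begin{array}{c|ccccccccccc}
&\xi_4&\xi_1&\xi_2&\xi_3&u&r&\xi_5&w&t&\xi_6&v\\ \hline
x_1&4&3&2&1&0&0&3&2&0&2&0\\
x_2&2&2&2&2&2&1&1&0&0&1&0\\
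x_3&0&0&0&0&0&1&0&0&1&0&0\\
x_4&4&3&2&1&0&1&2&0&0&3&2
\end{array}
\]
The vector $(n_1,\dots,n_4)$ lies in one of the following six cones. Beside
each we list the columns that it contains.
\[
\begin{array}{ll@{\qquad}ll}
n_3=0,\ n_4=n_1\le2n_2:&\xi_4,\xi_1,\xi_2,\xi_3,u;&n_2=n_4=0:&w,t;\\
n_3=0,\ n_4=2n_2\le n_1:&\xi_4,\xi_5,w;&n_1=0,\ n_3=n_4\le n_2:&u,r;\\
n_3=0,\ n_1=2n_2\le n_4:&\xi_4,\xi_6,v;&n_1=0,\ n_2\le n_3,n_4:&r,t,v.
\end{array}
\]
Each cone on the right is generated by its columns, and each cone on the left
is subdivided by the consecutive pairs of its columns. The resulting cones meet
along common faces. The generators of each form a basis for the integer vectors
in their span with $n_1+n_2+n_4$ even. Hence $(n_1,\dots,n_4)$ is in exactly one
way a non-negative integer combination of columns belonging to pairwise
adjacent variables.

This determines the absolute values of the eleven variables, and the signs of
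$r,t,v$ are then fixed by those of $x_2,x_3,x_0$. The relation
$x_4=x_2^2+x_1x_3$ becomes \eqref{torsor}. Conversely, an admissible solution
has $\gcd(x_1,x_2,x_3)=1$, since a prime factor of $r$ does not divide $x_1$,
and any other prime factor of $t$ does not divide $x_2$. The factor $2$ accounts
for the sign of $v$.
\end{proof}

Over $\R$ or $\Q_p$, we equip the hypersurface \eqref{torsor} with the Leray
measure
\begin{equation}\label{leray}
\frac{\dd\bxi\dd u\dd w\dd r\dd v}{|\xi_5w^2|}
=\frac{\dd\bxi\dd u\dd w\dd t\dd v}{|\nu u^4|}
=\frac{\dd\bxi\dd u\dd w\dd r\dd t}{|2\xi_6v|}
=\Big|\frac{x_1x_2x_3}{2x_0}\Big|\frac{\dd\bxi\dd u\dd w\dd r\dd t}{|\Pi uwrt|}.
\end{equation}
Let $\sigma_p$ be the measure of the set of admissible solutions in $\Z_p$, and
put $\Theta=\prod_p\sigma_p$.

\begin{lem}\label{l:dens}
We have $\sigma_p=(1-1/p)^8\omega_p$ and $\omega_p=1+8/p+1/p^2$.
\end{lem}

\begin{proof}
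The proof of Lemma~\ref{l:bij} applies over $\Z_p$. It shows that, apart from
null sets, a point of $S(\Q_p)$ determines the valuations of the variables, and
that its admissible preimages are parametrised by the $(\bxi,u,w)$ with these
valuations. Changing variables from $(r,t)$ to
$(z_1,z_2)=(M_1w^2/(rt),M_2u^2/t)$ turns \eqref{leray} into
\[
|x_3|_p\frac{\dd z_1\dd z_2}{|2z_0|_p}\cdot\frac{\dd\bxi\dd u\dd w}{|\Pi uw|_p}.
\]
Since $|x_3|_p^{-1}=\max\{|z_1|_p,|z_2|_p,1\}$, the first assertion follows.

At an admissible solution one of $\nu u^4$ and $\xi_5w^2$ is a unit. Hence
$p^{10}\sigma_p$ is the number of solutions modulo $p$ whose vanishing
variables are pairwise adjacent. There are $(p-1)^9(p-2)$ solutions in which no
variable vanishes, and $(p-1)^8(p-2)$ in which only $\xi_4$ does. Each of the
other ten variables vanishes alone in $(p-1)^9$ solutions. The triangle, and
each of the ten edges outside it, accounts for $(p-1)^8$ solutions. The total
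is $(p-1)^8(p^2+8p+1)$.
\end{proof}

\section{Proof of Theorem \ref{main}: exceptional ranges}\label{s:exc}

By a \emph{box} we now mean a choice of signs for $r$ and $t$, together with
ranges
\[
\xi_i\sim\Xi_i,\qquad u\sim U,\qquad w\sim W,\qquad|r|\sim R,\qquad|t|\sim T,
\]
where the ten \emph{sides} $\Xi_1,\dots,\Xi_6,U,W,R,T$ lie in
$\{1,2,4,\dots\}$. Monomials in $\bxi$ vary by bounded factors on a box, and
when classifying boxes we evaluate them at $(\Xi_1,\dots,\Xi_6)$. Put
\[
X_1=M_1W^2,\qquad X_2=M_2U^2R,\qquad X_3=RT.
\]
We need only consider boxes with $X_1,X_2,X_3\le B$. Define $X$ and $\Delta$ by
\eqref{XD}, with $(P,Q,K)=(\xi_6,\xi_5,\nu)$. We have the identities
\[
M_1M_2=\Pi^3Z,\quad M_1=\xi_5\xi_6\Pi Z,\quad M_2^2=\xi_6\nu\Pi Z,\quad
M_1M_2\nu\xi_5^2\xi_6^3=\Pi^6.
\]
Together with the inequality $X\ge(\nu U^4R)^{1/3}(\xi_5W^2T)^{2/3}$, they give
\begin{equation}\label{mono}
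\begin{aligned}
\frac{WRU}{\Delta}&\le\frac{(X_1X_2)^{1/6}X_3^{2/3}}{\Pi},&
\Delta^2T&=\frac{\max\{X_1,X_2^2/X_3\}}{\Pi Z},\\
WR^{1/2}U&\le\frac{(X_1X_2)^{1/2}}{\Pi Z^{1/2}},&\qquad
(WRU^{1/2})^2\,UT&=\frac{X_1X_2X_3}{\Pi^3Z}.
\end{aligned}
\end{equation}
The last of these relations expresses the overlap between the two bounds in
Proposition~\ref{p:upper}.

Let $A$ be a large absolute constant, let $A'$ be sufficiently large in terms
of $A$, and put $G=L^{A'}$. We may assume that $B$ is large. A box is called
\emph{balanced} if $X_1,X_2,X_3\ge BL^{-A}$, and \emph{regular} if it is
balanced and all of its sides are at least $G$.

We write $f\approx g$ if $f/g$ and $g/f$ are $O(L^{c(A)})$, and $f\lesssim g$
if $f\ll\tau(\Pi)^CL^{c(A)}g$. Here $c(A)$ depends on $A$ but not on $A'$. Put
\[
B_1=B/\Pi,\qquad\Lambda=B_1/(UT).
\]
On a balanced box we have $X\approx\nu U^4R\approx\xi_5W^2T$, since the ratio
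of the last two quantities is $X_2^2/(X_1X_3)$. Consequently
\begin{equation}\label{bal}
\begin{gathered}
WRU/\Delta\approx B_1,\qquad WRU^{1/2}\approx B_1(\Lambda/Z)^{1/2},\qquad
\Delta^2T\approx B_1/Z,\\
\Delta\approx(U\Lambda/Z)^{1/2},\qquad WR^{1/2}U\ll B_1Z^{-1/2}.
\end{gathered}
\end{equation}

\begin{pro}\label{p:exc}
The boxes that are not regular contain $O_\ve(BL^{6+\ve})$ points of $\cT(B)$.
\end{pro}

\begin{proof}
We distinguish three cases.

\emph{Boxes with $Z\le G$.} Fix $\bxi$, and apply Proposition~\ref{p:upper} for
each $U,W,R$, with $B/R$ in place of $T$. Put $R_0=(B\Pi^2/M_2)^{1/3}$. We use
\eqref{up1} and \eqref{sizeF} when $R\le R_0$, and \eqref{up2} otherwise. By
\eqref{mono}, the sum of
\[
LWRU/\Delta+\Delta^2T+LWR^{1/2}U
\]
over $U,W,R$ is $O(L^2B_1)$. Moreover
\begin{align*}
\sum_{U,W}\sum_{R\le R_0}WRU^{1/2}
&\ll(B/M_1)^{1/2}(B/M_2)^{1/4}R_0^{3/4}\le B_1,\\
\sum_{U,W}\sum_{R>R_0}UB/R&\ll L(B/M_2)^{1/2}BR_0^{-3/2}=LB_1.
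\end{align*}
Each $\bxi$ therefore contributes $O(\varpi(\nu)\tau(\xi_5)^CL^3B/\Pi)$. The
sum over $\xi_3$ produces a factor $L^2$, and the sum over $\xi_6$ a factor
$L$. The other four variables are $O(G)$ and produce a factor $L^\ve$. The
total is $O(BL^{6+\ve})$.

\emph{Unbalanced boxes with $Z>G$.} For each $\bxi,U,W,R$ we use the better of
\eqref{up1} and \eqref{up2}. We replace $T$ by $B/R$ if
$\min\{X_1,X_2\}<BL^{-A}$, and by $2BL^{-A}/R$ otherwise. By \eqref{mono} we
have $\min\{WRU^{1/2},UT\}\ll B_1Z^{-1/3}$, and the number of points is
\[
\ll\tau(\Pi)^CL^3B_1(L^{-A/6}+L^AG^{-1/3}).
\]
If $A$ and $A'$ are large enough, the sum over $\bxi,U,W,R$ is $O(B)$.

\emph{Balanced boxes with $Z>G$ and a side less than $G$.} A box is determined,
up to $O(1)$ choices, by $\Xi_1,\dots,\Xi_6,R$ and $X_1,X_2,X_3$. For balanced
boxes each $X_i$ takes $O(\log L)$ values. The condition that a given side be
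less than $G$ confines one of $\Xi_1,\dots,\Xi_6,R$ to $O(\log L)$ values once
the others are fixed. Hence there are $O(L^{6+\ve})$ boxes to consider.

Suppose that $\Lambda\le Z^{1/2}$, and apply \eqref{up1}. By \eqref{bal} the
second term there is $\lesssim B_1Z^{-1/4}$, and its sum over $\bxi$ in the box
is $O(B)$. In the first term the number of roots $\rho$ is $O(\vartheta(\y))$,
where
\begin{equation}\label{y1}
\y=(\bxi,u,w,|r|),\qquad\mathfrak m(\y)=\xi_5w,\qquad
\mathfrak a(\y)=\xi_1\xi_3\xi_6r.
\end{equation}
By Lemma~\ref{l:char} and \eqref{mono}, the box contains $O(B)$ points unless
$\Xi_1,\Xi_3,\Xi_6,R$ are all less than $G$. There are $O(L^{3+\ve})$ boxes of
the latter kind. Each contains $O(BL^2)$ points, since
$\vartheta(\y)\le\tau(\xi_5)\tau(w)$.

Suppose finally that $\Lambda>Z^{1/2}$. We apply \eqref{slope1} with
$K=\nu u^4$. Here $n(t)\ll\vartheta(\y)$, where
\begin{equation}\label{y2}
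\y=(\bxi,u,|t|),\qquad\mathfrak m(\y)=\xi_1\xi_2\xi_3u,\qquad
\mathfrak a(\y)=\xi_5\xi_6t.
\end{equation}
Since $UT+WRU/\Delta\ll B_1$, the number of points in the box is $O(B)$ times
the mean of $\vartheta$. If $T\ge G$ this mean is $O(1)$, by
Lemma~\ref{l:char}. Otherwise $M_2U^2\le L^AT\le L^AG$, so that
$\mathfrak m(\y)$ is bounded by a power of $L$ and $\vartheta(\y)\ll L^\ve$.
This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}: summations}\label{s:sum}

For a box $\cB$, let $\vol(\cB)$ be the measure \eqref{leray} of the set of
real solutions of \eqref{torsor} in $\cB$ with $v>0$ and
$|x_1|,|x_2|,|x_3|\le B$. This section is devoted to the following result.

\begin{pro}\label{p:reg}
A regular box $\cB$ contains $\Theta\vol(\cB)+O(BL^{-10})$ points of $\cT(B)$.
\end{pro}

Note that $Z\ge G^7$ on a regular box. We treat the case $\Lambda\le Z^{1/2}$
in \S\ref{ss:1} and the case $\Lambda>Z^{1/2}$ in \S\ref{ss:2}. The resulting
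main terms are summed in \S\ref{ss:3}.

\subsection{Summation over $v$ and $t$}\label{ss:1}

Let $\y$ be as in \eqref{y1}. Define $F_p(\y)$ to be $|\xi_5w^2|_p^{-1}$ times
the measure of the set of $v\in\Z_p$ for which $(\bxi,u,w,r,v)$ extends to an
admissible solution in $\Z_p$, and put $F=\prod_pF_p$. Let $\ell(\y)$ be the
length of the set of real $v>0$ for which the corresponding solution lies in
$\cB$ and has $|x_1|,|x_2|,|x_3|\le B$.

\begin{lem}\label{l:first}
Let $\cB$ be regular with $\Lambda\le Z^{1/2}$. For fixed $\bxi$, the number of
points of $\cT(B)$ in $\cB$ differs from
\[
\sum_{u,w,r}F(\y)\frac{\ell(\y)}{\xi_5w^2}
\]
by $\lesssim B_1Z^{-1/40}$.
\end{lem}

\begin{proof}
We may assume that $\bxi,u,w,r$ satisfy the coprimality conditions among
themselves, since otherwise there are no points and $F(\y)=0$. By
\eqref{torsor}, the remaining conditions are equivalent to
$\gcd(v,\xi_1\xi_2\xi_3\xi_4u)=1$, together with the condition that $p\nmid t$
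for all $p\mid\xi_4\xi_5$ with $p\nmid\xi_1\xi_6$. We detect the latter by
M\"obius inversion, using a divisor
\[
d_4\mid\xi_4\xi_5,\qquad\gcd(d_4,\xi_1\xi_6)=1,
\]
of $t$. Then $Q=\xi_5d_4$ is coprime to $\xi_6\nu ur$, so that $v$ is
automatically coprime to $Qw$. We may therefore detect the condition on $v$ by
writing $v=d_2d_3v'$, where
\[
d_2\mid\xi_1\xi_2\xi_3\xi_4,\quad\gcd(d_2,Q)=1,\qquad
d_3\mid u,\quad\gcd(d_3,\Pi w)=1.
\]
All the $d_i$ are square-free. There are $\lesssim1$ pairs $(d_2,d_4)$, and we
fix one of them.

We use the notation of \S\ref{s:exp} with $P=\xi_6d_2^2$ and $K=\nu$, and with
$T'=2T/d_4$ in place of $T$. The parameter given by \eqref{XD} is then
$\Delta'\asymp d_2d_4\Delta$. Since $d_2^2/\gcd(d_2^2,\nu)\le\xi_1\xi_4^2$ and
$d_4\le\xi_4\xi_5$, we have
\begin{equation}\label{cost}
\frac{\Delta'^2T'}{\gcd(P,K)}\ll Z\Delta^2T\lesssim B_1.
\end{equation}

The height and box conditions confine $u$ to an interval depending on $r$, and
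$t$ to an interval depending on $r$ but not on $u$. Let $t_1\le t_2$ be the end
points of the latter. Then $v/d_2$ lies in an interval with end points
\[
f_i(u)=\big((\nu u^4r+\xi_5w^2t_i)/P\big)_+^{1/2}\qquad(i=1,2).
\]
The equation is soluble in $t\in d_4\Z$ if and only if
$v'\equiv\rho u^2/d_3\bmod Qw^2$ for some $(w,r,\rho)\in\cF$. For a given
$\rho$, the number of such $v'$ is
\begin{equation}\label{saw}
\frac{f_2(u)-f_1(u)}{d_3Qw^2}
+\sum_{i=1,2}(-1)^{i-1}\psi\Big(\varphi_i(u)-\frac{\theta u^2}{d_3}\Big),
\qquad\varphi_i(u)=\frac{f_i(u)-\beta u^2}{d_3Qw^2}.
\end{equation}
Here $\psi(x)=\{x\}-1/2$, except that its value at integers is $\pm1/2$
according to whether the end point is included. Each $\varphi_i$ is monotonic
on $O(1)$ pieces, and $\varphi_i\ll1/(d_3\Delta)$ by \eqref{window}. The
admissible integers $v$ form a periodic set of density $F(\y)/(\xi_5w^2)$, by
the Chinese remainder theorem. Hence the first terms in \eqref{saw} add up to
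the main term of the lemma. It remains to estimate the terms involving $\psi$.

Put
\[
D=Z^{3/8}\Lambda^{-1/2}\ge Z^{1/8},\qquad J=Z^{1/40}.
\]
For $d_3>D$ we bound the number of solutions and the first term of \eqref{saw}
separately. For the former we apply \eqref{slope2} with
$(\xi_6d_3^2,\xi_5,\nu u^4)$ in place of $(P,Q,K)$, noting that $d_3^2$ divides
the first and last of these. For the latter we use \eqref{sizeF}. By
\eqref{bal}, the total is
\[
\lesssim\sum_{d_3>D}\sum_{\substack{u\sim U\\ d_3\mid u}}\varpi(u)
\Big(\frac{T}{d_3^2}+\frac{WR}{d_3\Delta}\Big)
\lesssim\frac{UT}{D^2}+\frac{B_1}{D}\lesssim B_1Z^{-1/8}.
\]

Now let $d_3\le D$. Using $|\psi|\le1/2$, we see that $\cF\smallsetminus\cF^*$
contributes $\lesssim WR^{1/2}U\lesssim B_1Z^{-1/2}$. If $J\Delta<1$, the same
bound shows that the whole of $\cF$ contributes $\lesssim WRU\lesssim B_1/J$.
We may therefore assume that $J\Delta\ge1$, and put
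$H=\min\{J\Delta,U^{1/2}\}$.

We remove the coprimality conditions on $u$ by writing $u=d_1d_3u'$, with
square-free $d_1\mid\xi_1\xi_2\xi_4\xi_5\xi_6w$. Then $u^2/d_3=ju'^2$ with
$j=d_1^2d_3$, and $u'$ runs over an interval in $(0,2Uj^{-1/2}]$. Vaaler's
approximation \cite{Vaaler} gives
\[
\sum_{k\le n}\psi(y_k)\ll\frac nH+\sum_{h\le H}\frac1h
\Big|\sum_{k\le n}e(hy_k)\Big|
\]
for any real $y_1,\dots,y_n$, with either convention for $\psi$. For $h\le H$
the function $e(h\varphi_i)$ has total variation $O(J)$. By partial summation
and Lemma~\ref{l:weyl}, the sum over $u'$ of each $\psi$ in \eqref{saw} is
therefore
\[
\ll\frac{U}{d_3H}+J\sum_{H'}\cS_{H'}(\theta),
\]
where $H'\ge1$ runs over $H,H/2,H/4,\dots$. We sum this over the
$\lesssim2^{\omega(w)}$ values of $d_1$, over $d_3\le D$ and over $\cF^*$. By
Lemma~\ref{l:av} and \eqref{cost}, the result is
\[
\lesssim\frac{WRU}{J\Delta}+DJ^3\Big(WRU^{1/2}+\frac{B_1}{U^{1/2}}\Big).
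\]
It follows from \eqref{bal} that $DWRU^{1/2}\approx B_1Z^{-1/8}$ and
$DU^{-1/2}\approx Z^{-1/8}/\Delta\le JZ^{-1/8}$. The last expression is thus
$\lesssim B_1(J^{-1}+J^4Z^{-1/8})\lesssim B_1Z^{-1/40}$.
\end{proof}

\subsection{Summation over $v$, $w$ and $r$}\label{ss:2}

Now let $\y$ be as in \eqref{y2}, and write $q=\nu u^4$. Define $F_p(\y)$ to be
$|q|_p^{-1}$ times the measure of the set of $(v,w)\in\Z_p^2$ for which
$(\bxi,u,t,v,w)$ extends to an admissible solution in $\Z_p$, and put
$F=\prod_pF_p$. Let $\mathcal R(\y)$ be the set of real $(v,w)$ with $v>0$ for
which the corresponding solution lies in $\cB$ and has
$|x_1|,|x_2|,|x_3|\le B$.

\begin{lem}\label{l:second}
Let $\cB$ be regular with $\Lambda>Z^{1/2}$. For fixed $\bxi$, the number of
points of $\cT(B)$ in $\cB$ differs from
\[
\sum_{u,t}F(\y)\frac{\vol\mathcal R(\y)}{\nu u^4}
\]
by $\lesssim B_1G^{-1/2}$.
\end{lem}

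\begin{proof}
We may assume that $\bxi,u,t$ satisfy the coprimality conditions among
themselves. By \eqref{torsor}, the remaining conditions are equivalent to
\begin{equation}\label{cop2}
\gcd(v,w)=\gcd(w,\xi_4\xi_6)=\gcd(v,\xi_4\xi_5)
=\gcd(r,\xi_1\xi_2\xi_3\xi_4)=1.
\end{equation}
Each admissible pair $(v,w)$ lies in exactly one of the lattices
\[
\Gamma=\{(v,w)\in\Z^2:v\equiv\varrho w\bmod q\},\qquad
\xi_6\varrho^2\equiv\xi_5t\bmod q.
\]
The region $\mathcal R(\y)$ is bounded by $O(1)$ arcs of conics. It lies in
$[0,V]\times[W,2W]$ for some $V\asymp(X/\xi_6)^{1/2}$, and
$VW/q\approx\Lambda$ by \eqref{bal}. Let $\lambda$ be the least value of
$\max\{|v|/V,|w|/(2W)\}$ on the non-zero points of $\Gamma$.

On $\Gamma$ the variable $r$ is an integral binary quadratic form. It does not
vanish identically modulo any odd prime $p\mid\xi_1\xi_2\xi_3\xi_4$. This is
clear if $p\nmid q$, and otherwise its middle coefficient in the basis
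$(\varrho,1),(q,0)$ is $2\xi_6\varrho$. Hence the points of $\Gamma$ that
violate \eqref{cop2} at a prime $p$ form a union of $O(1)$ sublattices
containing $p\Gamma$. This union is just $p\Gamma$ if $p\nmid u\Pi$. By
inclusion and exclusion, the indicator function of \eqref{cop2} on
$\Gamma\smallsetminus\{0\}$ has the form
\[
\sum_{\Gamma'}c(\Gamma')\sum_{\gcd(d,u\Pi)=1}\mu(d)\mathbf 1_{d\Gamma'},
\qquad\sum_{\Gamma'}|c(\Gamma')|\ll\tau(u\Pi)^C,
\]
where the $\Gamma'$ are sublattices of $\Gamma$.

For $d\le1/\lambda$, the number of points of $d\Gamma'$ in $\mathcal R(\y)$ is
$\vol\mathcal R(\y)/\det(d\Gamma')+O(1/(d\lambda))$, as one sees by choosing a
reduced basis. For $d>1/\lambda$ there are no points, and the corresponding
main terms add up to $O(\lambda VW/q)$, which is $O(1/\lambda)$ by Minkowski's
theorem. Summed over $d$, $\Gamma'$ and $\varrho$, the main terms give
$F(\y)\vol\mathcal R(\y)/q$, by the Chinese remainder theorem. Thus each
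lattice $\Gamma$ gives an error $O(\tau(u\Pi)^CL/\lambda)$. The error is also
$O(1+VW/q)\lesssim\Lambda$, by the spacing of the fractions $v/w$ used in the
proof of Lemma~\ref{l:slope}.

Put $\eta=G^{1/2}/\Lambda$. The lattices with $\lambda>\eta$ give a total error
$\lesssim UT/\eta=B_1G^{-1/2}$. Let $E$ be the number of triples
$(u,t,\varrho)$ with $\lambda\le\eta$. We claim that
\begin{equation}\label{skew}
E\lesssim UT^{1/2}+\eta^2B_1.
\end{equation}
This will prove the lemma, since it gives
$E\Lambda\lesssim B_1(T^{-1/2}+G/\Lambda)$, while $T\ge G$ and
$\Lambda\gg G^{7/2}$.

Let $(v,w)$ be a shortest non-zero vector of a lattice counted by $E$, with
$w\ge0$. If $w=0$ then $\lambda\ge q/V\approx W/\Lambda\ge G/\Lambda$, which is
impossible for large $A'$. If $\xi_6v^2=\xi_5w^2t$ then $\xi_5\xi_6t$ is a
square, and this accounts for $\lesssim UT^{1/2}$ triples. In the remaining
case we shall remove common factors so as to apply \eqref{up1}.

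Let $g=\gcd(v,w)$. Since $(v,w)$ is primitive in $\Gamma$ and
$q\Z^2\subset\Gamma$, we have $g\mid q$. Put
\[
a=\gcd(\xi_6,w^2/g^2),\qquad b=\gcd(\xi_5,v^2/g^2),
\]
so that $\gcd(\xi_6v^2,\xi_5w^2)=g^2ab$. Let $a_1,b_1,f$ be the least positive
integers such that $a\mid a_1^2$, $b\mid b_1^2$ and $g\mid\nu f^4$. We may then
write $w=ga_1w'$, $|v|=gb_1v'$ and $u=fu'$. Since
$v/g\equiv\varrho w/g\bmod q/g$ and $\gcd(ab,q)=1$, we obtain
\[
Pv'^2=Ku'^4r'+Qw'^2t,\qquad
P=\frac{\xi_6b_1^2}{ab},\quad Q=\frac{\xi_5a_1^2}{ab},\quad K=\frac{\nu f^4}{g},
\]
with a non-zero integer $r'$ and $\gcd(Pv',Qw')=1$. For given $g,a,b$, such a
solution determines $u$ and $t$, and it determines $\pm\varrho$ modulo $q/g$.
It therefore arises from $O(\varpi(g))$ triples.

We divide $u',w',|r'|$ into dyadic ranges of sizes $U',W',R'$, and let
$X',\Delta'$ be the associated quantities \eqref{XD}, with $2T$ in place of
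$T$. Then
\[
U'\ll U,\qquad W'\ll\frac{\eta W}{g},\qquad R'\lesssim\frac{\eta^2R}{gab},
\qquad X'\ll\frac{\eta^2X}{g^2ab}.
\]
Moreover $P\le\xi_6b$ and $(PQ)^{1/2}\ge(\xi_5\xi_6)^{1/2}/(ab)$. Hence
\begin{gather*}
\frac{W'R'U'}{\Delta'}\ll\frac{R'U'T^{1/2}}{(PQ)^{1/2}}
\lesssim\frac{\eta^2}{g}\frac{WRU}{\Delta},\qquad
W'R'U'^{1/2}\lesssim\frac{\eta^3}{g}WRU^{1/2},\\
\Delta'^2T\ll\frac{\eta^2}{g}\Delta^2T,\qquad
W'R'^{1/2}U'\lesssim\frac{\eta^2}{g}WR^{1/2}U.
\end{gather*}
By \eqref{bal} and the inequality $\eta\Lambda^{1/2}\le1$, each of these is
$\lesssim\eta^2B_1/g$. Since $\varpi(K)\le\varpi(\nu)\varpi(g)$ and
$Q\mid\xi_5\xi_6$, it follows from \eqref{up1} and \eqref{sizeF} that there are
$\lesssim\varpi(g)\eta^2B_1/g$ solutions. On multiplying by $\varpi(g)$ and
summing over $a\mid\xi_6$, $b\mid\xi_5$ and $g\le B^C$, we arrive at
\eqref{skew}.
\end{proof}

\subsection{Summation over the remaining variables}\label{ss:3}

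The errors in Lemmas~\ref{l:first} and \ref{l:second}, summed over $\bxi$ in
the box, are $O(BL^{c(A)}G^{-1/40})$. To sum the main terms we must check the
hypotheses of Lemma~\ref{l:mean}.

In both cases $F_p$ is bounded by an absolute constant, because a unit has at
most four square roots modulo a prime power. By Hensel's lemma $F_p$ depends
only on $\y$ modulo $p^3$. It thus suffices to verify \eqref{hyp} when $p$ is
odd and divides at most one coordinate of $\y$. In the setting of
\S\ref{ss:1} we then have
\[
F_p=\begin{cases}
1,&p\nmid\xi_1\xi_2\xi_3\xi_4\xi_5uw,\\
1+\chi_p,&p\mid w,\\
(1+\chi_p)(1-1/p),&p\mid\xi_5,\\
1+O(1/p),&p\mid\xi_1\xi_2\xi_3\xi_4u.
\end{cases}
\]
In the setting of \S\ref{ss:2}, the description of the excluded sublattices
shows that $F_p=1-p^{-2}$ if $p\nmid u\Pi$, and that
$F_p=(1+\chi_p)(1+O(1/p))$ otherwise. This proves \eqref{hyp}. By Fubini's
theorem and the first two expressions in \eqref{leray}, the mean of $F_p$ is in
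both cases the density $\sigma_p$ of Lemma~\ref{l:dens}.

In the first case we substitute $v=\xi_5w^2z$ and write the sum of the main
terms as
\[
\int\sum_{\y\in\cD_z}F(\y)\dd z,
\]
where $\cD_z$ is the set of $\y$ for which the solution with this value of $v$
lies in $\cB$ and satisfies the height conditions. This set is defined by
$O(1)$ polynomial inequalities of bounded degree. The variable $z$ is confined
to an interval of length $\approx1/\Delta$, and $|\mathcal Y|/\Delta\approx B$.
In the second case we argue in the same way with $z=(v/q,w)$. This is confined
to a rectangle of area $\approx\Lambda$, and $|\mathcal Y|\Lambda\approx B$. In
either case Lemma~\ref{l:mean} and \eqref{leray} show that the sum of the main
terms is
\[
\Theta\vol(\cB)+O(BL^{c(A)}G^{-\kappa}).
\]
Proposition~\ref{p:reg} follows on taking $A'$ large enough.

\section{Proof of Theorem \ref{main}: conclusion}\label{s:end}

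There are $O(L^{10})$ boxes. Lemma~\ref{l:bij} and Propositions~\ref{p:exc} and
\ref{p:reg} therefore give
\begin{equation}\label{almost}
N(B)=2\Theta\sum_{\cB\text{ regular}}\vol(\cB)+O_\ve(BL^{6+\ve}).
\end{equation}
We change variables from $(w,u,t)$ to $(x_1,x_2,x_3)$, and put $\xi_i=B^{s_i}$
and $|r|=B^{s_7}$. The sign of $r$ is that of $x_2$, and the measure
\eqref{leray} becomes
\[
\frac{L^7}{8}\,\frac{\dd x_1\dd x_2\dd x_3}{\sqrt{\Phi(x_1,x_2,x_3)}}
\dd s_1\cdots\dd s_7,
\]
on the set where $x_1>0$ and $\Phi>0$.

Every point of a regular box has $|x_i|\ge BL^{-A}$ for $i=1,2,3$. Conversely,
a point lies in a regular box if $CBL^{-A}\le|x_i|\le B$ for $i=1,2,3$ and each
of $\xi_1,\dots,\xi_6,u,w,|r|,|t|$ is at least $2G$. By \eqref{realtail}, the
integral of $\Phi^{-1/2}$ over either range of $(x_1,x_2,x_3)$ is
$B(\omega_\infty+O(1/L))$. For fixed $x_i$ in these ranges, the lower bounds on
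the ten variables restrict $s$ to a set of volume
$\vol(\mathcal P)+O(L^{-1}\log L)$. Here
\[
\mathcal P=\{s\in\R_{\ge0}^7:\ell_1\le1,\ \ell_2+s_7\le1\},
\]
with
\[
\ell_1=3s_1+2s_2+s_3+4s_4+3s_5+2s_6,\qquad
\ell_2=2s_1+2s_2+2s_3+2s_4+s_5+s_6.
\]
Hence \eqref{almost} becomes
\begin{equation}\label{final}
N(B)=\tfrac14\vol(\mathcal P)\,\omega_\infty\Theta BL^7+O_\ve(BL^{6+\ve}).
\end{equation}

It remains to find $\vol(\mathcal P)$. By homogeneity, $7!\vol(\mathcal P)$ is
the integral of $\exp(-\max\{\ell_1,\ell_2+s_7\})$ over $\R_{\ge0}^7$. Write
$z=\ell_2-\ell_1$ and integrate over $s_7$, to obtain
\[
7!\vol(\mathcal P)=\int_{\R_{\ge0}^6}(1-z)e^{-\ell_1}\dd s
+\int_{\R_{\ge0}^6,\ z>0}(e^{-z}-1+z)e^{-\ell_1}\dd s.
\]
The first integral is $1/72$. In the second we use $z$ as a variable in place
of $s_3$, so that $\ell_1=z+4s_1+2s_2+6s_4+5s_5+3s_6$, and find the value
$1/1440$. Thus $\vol(\mathcal P)=1/345600$. On inserting this into
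\eqref{final} and recalling Lemma~\ref{l:dens}, we complete the proof of
Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{BB} S. Baier and T.D. Browning, Inhomogeneous cubic congruences and
rational points on del Pezzo surfaces. \emph{J. reine angew. Math.}
\textbf{680} (2013), 69--151.

\bibitem{BaD} S. Baier and U. Derenthal, Quadratic congruences on average and
rational points on cubic surfaces. \emph{Acta Arith.} \textbf{171} (2015),
145--171.

\bibitem{BBD} R. de la Bret\`eche, T.D. Browning and U. Derenthal, On Manin's
conjecture for a certain singular cubic surface. \emph{Ann. Sci. \'Ecole Norm.
Sup.} \textbf{40} (2007), 1--50.

\bibitem{BrD} T.D. Browning and U. Derenthal, Manin's conjecture for a cubic
surface with $\mathbf{D}_5$ singularity. \emph{Int. Math. Res. Not.} (2009),
2620--2647.

\bibitem{CDH} D. Colpo, U. Derenthal and D. Hwang, Rational points of bounded
height on a del Pezzo surface of degree one. arXiv:2612.22699.

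\bibitem{Der} U. Derenthal, Singular del Pezzo surfaces whose universal torsors
are hypersurfaces. \emph{Proc. London Math. Soc.} \textbf{108} (2014),
638--681.

\bibitem{DJT} U. Derenthal, M. Joyce and Z. Teitler, The nef cone volume of
generalized del Pezzo surfaces. \emph{Algebra Number Theory} \textbf{2} (2008),
157--182.

\bibitem{DL} U. Derenthal and D. Loughran, Singular del Pezzo surfaces that are
equivariant compactifications. arXiv:0910.2717.

\bibitem{FMT} J. Franke, Y.I. Manin and Y. Tschinkel, Rational points of
bounded height on Fano varieties. \emph{Invent. Math.} \textbf{95} (1989),
421--435.

\bibitem{HB1} D.R. Heath-Brown, The density of rational points on cubic
surfaces. \emph{Acta Arith.} \textbf{79} (1997), 17--30.

\bibitem{HB2} D.R. Heath-Brown, The density of rational points on Cayley's
cubic surface. \emph{Bonner Math. Schriften} \textbf{360} (2003).

\bibitem{LB1} P. Le Boudec, Manin's conjecture for a cubic surface with
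$2\mathbf{A}_2+\mathbf{A}_1$ singularity type. \emph{Math. Proc. Cambridge
Philos. Soc.} \textbf{153} (2012), 419--455.

\bibitem{LB2} P. Le Boudec, Affine congruences and rational points on a certain
cubic surface. \emph{Algebra Number Theory} \textbf{8} (2014), 1259--1296.

\bibitem{Mont} H.L. Montgomery, \emph{Ten lectures on the interface between
analytic number theory and harmonic analysis}. CBMS Regional Conference Series
\textbf{84}, Amer. Math. Soc., 1994.

\bibitem{Peyre} E. Peyre, Hauteurs et mesures de Tamagawa sur les vari\'et\'es
de Fano. \emph{Duke Math. J.} \textbf{79} (1995), 101--218.

\bibitem{Vaaler} J.D. Vaaler, Some extremal functions in Fourier analysis.
\emph{Bull. Amer. Math. Soc.} \textbf{12} (1985), 183--216.

\bibitem{Wong} R. Wongkew, Volumes of tubular neighbourhoods of real algebraic
varieties. \emph{Pacific J. Math.} \textbf{159} (1993), 177--184.

\bibitem{Zhao} X. Zhao, Counting rational points on Cayley's cubic surface.
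arXiv:2611.14226.

\end{thebibliography}

\end{document}
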